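\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Lhat}{\hat{\mathcal L}}
\newcommand{\Ghat}{\hat{\mathcal G}}
\newcommand{\mL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\Ld}{{\hat{\mathcal L}_{\mathrm{tr}}}}
\newcommand{\Lv}{{\hat{\mathcal L}_v}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{Dom}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Asm}{Assumption}
\renewcommand{\theAsm}{\Alph{Asm}}

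\title{A short proof of the flow Poincar\'e inequality for second-order lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the flow Poincar\'e inequality for second-order
lifts due to Eberle, Guillin, Hahn, L\"orler and Michel. Along the lifted
semigroup, each eigenfunction of the collapsed generator gives rise to a forced
harmonic oscillator whose momentum and forcing are controlled by the velocity
dissipation. Variation of constants over at most a quarter of a period then
controls its position. This replaces the divergence lemma. The inequality is
obtained for every duration with universal constant $32$, and the assumption of
a discrete spectrum can be removed.
\end{abstract}

\section{Introduction}

A reversible Markov process converges exponentially fast in $L^2$ exactly when
it satisfies a Poincar\'e inequality. Kinetic processes such as Langevin
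dynamics or the Zig-Zag process satisfy no such inequality, since functions of
the position alone have zero energy, and yet they can converge much faster than
their reversible counterparts. Hypocoercivity offers two main ways of
quantifying this in $L^2$. One adds a corrector to the norm \cite{Her06,DMS15}.
The other, due to Albritton, Armstrong, Mourrat and Novack \cite{AAMN24}, keeps
the norm and averages it over a time interval. It led Cao, Lu and Wang
\cite{CLW23} to rates of the correct order for Langevin dynamics, and was
extended to piecewise deterministic processes in \cite{LW22}.

Eberle and L\"orler \cite{EL24} recognised that the second approach rests on the
kinetic process being a second-order lift of a reversible diffusion, called its
collapse. For a general class of such lifts, Eberle, Guillin, Hahn, L\"orler and
Michel \cite{EGHLM25} then proved the flow Poincar\'e inequality
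\begin{equation}\label{eq:intro}
  \int_0^T\norm{\hat P_tf}^2\diff t\ \le\ \Lambda_T\int_0^T\E_v(\hat P_tf)\diff t .
\end{equation}
Here $(\hat P_t)$ is the lifted semigroup, $f$ has mean zero, $\E_v$ is the
Dirichlet form of the velocity refreshment, and $T>0$ is arbitrary. Their proof
builds a test function from the solution of a space-time divergence equation
with Dirichlet conditions in time. The hard part is the divergence lemma that
supplies this solution \cite{CLW23,EL24b}. The right-hand side of the equation
is split into five components, according to whether it is space-time harmonic,
of high or low frequency, and even or odd in time, and these are treated
separately. The same route is taken for quantum Markov semigroups in \cite{LL25}
and for discrete-time chains in \cite{Dub26}. See \cite{BS25,BLW24} for the dual
formulation as a Poincar\'e--Lions inequality.

Two recent works reach exponential decay without a divergence lemma. Fan, Li and
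Lu \cite{FLL26} recover the sharp rate for Langevin dynamics by adjusting the
corrector of \cite{DMS15}. Eberle and L\"orler \cite{EL26} bound relaxation
times, for a class of processes wider than lifts, by means of the singular value
gap of the two-point motion and a quantitative Gearhart--Pr\"uss theorem. Such
decay bounds do not contain \eqref{eq:intro}. A bound $Ce^{-\nu t}$ gives no
contraction on time intervals shorter than $\nu^{-1}\log C$. It also does not
separate the dissipation $\E_v$ from that of the transport part, which is
non-zero for the Zig-Zag process. To our knowledge, the existing proofs of
\eqref{eq:intro} itself all use a divergence lemma.

\medskip

We prove \eqref{eq:intro} directly. Let $u(t)$ and $p(t)$ be the coefficients of
$\hat P_tf$ along an eigenfunction of the collapse and along its normalised image
under the transport operator. They solve
\[
  \dot u=-\alpha p,\qquad \dot p=\alpha(u+r),
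\]
where the frequency $\alpha$ is determined by the eigenvalue. The assumptions of
\cite{EGHLM25} say that the momentum $p$ and the forcing $r$ are controlled by
$\E_v$, so only the position $u$ remains to be estimated. But the position of a
free oscillator is its momentum a quarter of a period later. Variation of
constants turns this into a bound for the forced oscillator, and summing over the
eigenfunctions gives \eqref{eq:intro}. There is no equation to solve in
space-time, no cut-off and no boundary term.

The ingredients are classical. Equations for the first two moments underlie
\cite{Her06,DMS15}, and the sum of $up/\alpha$ over all eigenfunctions is the
unshifted corrector of \cite{FLL26}. Expansions in eigenfunctions of the collapse
appear in \cite{CLW23,EL24b}. Deducing decay from an observability estimate is
standard for damped waves \cite{Har89}. Our contribution is the observation that
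\eqref{eq:intro} reduces to such an estimate for a single oscillator.

\medskip

There are three further sections. Section~\ref{sec:lifts} fixes the notation for
lifts. Section~\ref{sec:main} states the inequality and contains its complete
proof. Section~\ref{sec:assumptions}, which is not needed for that proof, removes
the assumption of a discrete spectrum. It also shows that a domain condition
which is used tacitly in \cite{EGHLM25}, and which we state explicitly, cannot be
omitted.

\section{Second-order lifts}\label{sec:lifts}

Let $(\hat P_t)$ be the transition semigroup of a Markov process on
$\mathcal S\times\mathcal V$, where $\mathcal S\subseteq\R^d$, with invariant
probability measure $\hat\mu(\diff x\diff v)=\mu(\diff x)\kappa_x(\diff v)$, and
let $\Lhat$ be its generator in $L^2(\hat\mu)$. Let $\mL$ be the generator in
$L^2(\mu)$ of a diffusion on $\mathcal S$ that is reversible with respect to
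$\mu$, and let $\E$ be its Dirichlet form, with $\E(g)=\E(g,g)$.

All functions are real. We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the
inner product and norm of $L^2(\hat\mu)$, and $L^2_0$ for subspaces of mean-zero
functions. A function of $x$ is regarded as a function of $(x,v)$. Thus
$L^2(\mu)$ is a closed subspace of $L^2(\hat\mu)$, with orthogonal projection
\[
  \Pi_vf(x)=\int_{\mathcal V}f(x,w)\,\kappa_x(\diff w).
\]

\begin{Def}[Second-order lifts \cite{EL24}]
The generator $\Ghat$ of a Markov process with invariant measure $\hat\mu$ is a
\emph{lift} of $\mL$ if $\dom(\Ghat)$ contains a core of $\mL$ on which
\begin{equation}\label{eq:lift}
  \ip{\Ghat g}{h}=0\qquad\text{and}\qquad\ip{\Ghat g}{\Ghat h}=2\E(g,h).
\end{equation}
\end{Def}

A generator is closed, and a core of $\mL$ is dense in $\dom(\E)$ for the form
norm. Hence the second identity gives $\dom(\E)\subseteq\dom(\Ghat)$, and
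\eqref{eq:lift} extends to all $g,h\in\dom(\E)$. The model case is
$\Ghat g=v\cdot\nabla g$ with standard Gaussian velocities, for which $\mL$
generates the overdamped Langevin diffusion.

\section{Convergence to equilibrium}\label{sec:main}

\subsection{Flow Poincar\'e inequality and exponential decay}

\begin{Def}[Flow Poincar\'e inequality \cite{EGHLM25}]
We say that $(\hat P_t)$ satisfies a \emph{flow Poincar\'e inequality} with
constant $1/\nu$ and duration $T$ if, for every
$f\in\dom(\Lhat)\cap L^2_0(\hat\mu)$,
\[
  \nu\int_0^T\norm{\hat P_tf}^2\diff t\ \le\
  \int_0^T\ip{\hat P_tf}{-\Lhat\hat P_tf}\diff t .
\]
\end{Def}

We recall from \cite{AAMN24,EGHLM25} why this yields decay. Applied to
$\hat P_tf$, the inequality says that
$F(t)=\int_t^{t+T}\norm{\hat P_sf}^2\diff s$ satisfies $F'\le-2\nu F$. Since
$T\norm{\hat P_{t+T}f}^2\le F(t)$ and $F(0)\le T\norm f^2$, it follows that
$\norm{\hat P_tf}\le e^{-\nu(t-T)}\norm f$ for all $t\ge0$.

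\subsection{The inequality for second-order lifts}

We work in the setting of \cite[Section 3.2]{EGHLM25}. The generator is the sum
of a transport part and a refreshment part,
\[
  \Lhat=\Ld+\gamma\Lv\qquad\text{on }\dom(\Lhat)\subseteq\dom(\Ld)\cap\dom(\Lv),
\]
where $\gamma>0$, and the non-negative quadratic form $\E_v(f)=\ip{f}{-\Lv f}$ is
the velocity Dirichlet form. Fix a duration $T\in(0,\infty)$.

\begin{Asm}\label{asm:A}
$\Ld$ is a lift of $\mL$, and every $g$ in some core of $\mL$ belongs to
$\dom(\Ld^*)$ and satisfies $\Ld^*g=-\Ld g$.
\end{Asm}

\begin{Asm}\label{asm:B}
The spectrum of $\mL$ is purely discrete, and there is $m>0$ such that
$m\norm{g-\mu(g)}^2\le\E(g)$ for all $g\in\dom(\E)$.
\end{Asm}

\begin{Asm}\label{asm:C}
There are constants $C_1,C_2,m_v>0$ with the following properties.
\begin{enumerate}[(i)]
\item For all $g$ in some core of $\mL$ and all $f\in\dom(\Lhat)$ with
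$\Pi_vf\in\dom(\Ld)$,
\begin{align}
  |\ip{\Ld g}{\Ld(f-\Pi_vf)}|&\ \le\ C_1\norm{2\mL g}\,\E_v(f)^{1/2},
    \tag{C1}\label{eq:C1}\\
  |\ip{\Ld g}{\Lv f}|&\ \le\ C_2\norm{2\mL g}\,\E_v(f)^{1/2}.
    \tag{C2}\label{eq:C2}
\end{align}
\item For all $f\in\dom(\Lhat)$ we have $\Pi_v\Lv f=0$ and
\begin{equation}\label{eq:mv}
  \int_0^T\norm{\hat P_tf-\Pi_v\hat P_tf}^2\diff t\ \le\
  \frac1{m_v}\int_0^T\E_v(\hat P_tf)\diff t .
\end{equation}
\end{enumerate}
\end{Asm}

One point needs to be made explicit. Part (i) only concerns functions whose
velocity average is regular, whereas it has to be applied along trajectories. The
proof in \cite{EGHLM25} takes for granted that $\Pi_v\hat P_tf\in\dom(\E)$ for
almost every $t$, as it evaluates $\E$ at this function. Letting $t\to0$, this
implies that
\begin{equation}\label{eq:R}
  \{f\in\dom(\Lhat):\Pi_vf\in\dom(\E)\}\quad\text{is a core of }\Lhat. \tag{R}
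\end{equation}
We read Assumption~\ref{asm:C} as including the weaker property \eqref{eq:R}.
Without some condition of this kind the theorem is false, see
Example~\ref{ex:wall}.

\begin{Thm}[Flow Poincar\'e inequality for lifts]\label{thm:main}
Under Assumptions~\ref{asm:A}, \ref{asm:B} and \ref{asm:C}, every
$f\in\dom(\Lhat)\cap L^2_0(\hat\mu)$ satisfies
\[
  \int_0^T\norm{\hat P_tf}^2\diff t\ \le\ \Lambda_T\int_0^T\E_v(\hat P_tf)\diff t,
  \qquad
  \Lambda_T=4(C_1+\gamma C_2)^2+\frac1{m_v}\Big(5+\frac{32}{mT^2}\Big).
\]
Consequently, a flow Poincar\'e inequality holds for $(\hat P_t)$ with duration
$T$ and constant $1/\nu=\Lambda_T/\gamma$.
\end{Thm}

Since
\[
  \Lambda_T\ \le\ 32\Big(\gamma^2C_2^2+C_1^2+\frac1{m_v}\Big(1+\frac1{mT^2}\Big)\Big),
\]
this is the main theorem of \cite{EGHLM25}, with its universal constant equal to
$32$. The proof is given in Section~\ref{ssec:proof}.

\subsection{Oscillator lemma and moment equations of lifts}

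The following statement about real functions of one variable takes the place of
the divergence lemma. It is proved in Section~\ref{ssec:oscproof}.

\begin{Lem}[Oscillator lemma]\label{lem:osc}
Let $\alpha>0$, and let $u,p\in C^1([0,T])$ and $r\in C([0,T])$ satisfy
\begin{equation}\label{eq:osc}
  \dot u=-\alpha p,\qquad\dot p=\alpha(u+r).
\end{equation}
Then
\[
  \int_0^Tu^2\diff t\ \le\ \Big(4+\frac{64}{\alpha^2T^2}\Big)\int_0^Tp^2\diff t
  +4\int_0^Tr^2\diff t .
\]
\end{Lem}

To find the oscillators in a lift, use Assumption~\ref{asm:B} to choose an
orthonormal basis $(e_k)$ of $L^2_0(\mu)$ with $-2\mL e_k=\alpha_k^2e_k$ and
$\alpha_k\ge\sqrt{2m}$. For $f\in\dom(\Lhat)\cap L^2_0(\hat\mu)$ write
$f_t=\hat P_tf$, and set
\begin{equation}\label{eq:moments}
  u_k(t)=\ip{f_t}{e_k},\qquad
  p_k(t)=\frac{\ip{f_t}{\Ld e_k}}{\alpha_k},\qquad
  r_k(t)=\frac{\ip{\Lhat f_t}{\Ld e_k}}{\alpha_k^2}-u_k(t).
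\end{equation}

\begin{Lem}[Moment equations]\label{lem:moments}
Under Assumptions~\ref{asm:A}, \ref{asm:B} and \ref{asm:C}, each triple
$(u_k,p_k,r_k)$ solves \eqref{eq:osc} with $\alpha=\alpha_k$, and at every time
$t$,
\[
  \sum_ku_k^2=\norm{\Pi_vf_t}^2,\qquad
  \sum_kp_k^2\le\norm{f_t-\Pi_vf_t}^2,\qquad
  \sum_kr_k^2\le(C_1+\gamma C_2)^2\,\E_v(f_t).
\]
\end{Lem}

\begin{proof}
We first extend the assumptions from cores to full domains. By \eqref{eq:lift},
and because the generator $\Ld$ is dissipative,
\begin{equation}\label{eq:graph}
  \norm{\Ld g}^2=\ip{g}{-2\mL g}\qquad\text{and}\qquad
  \gamma\E_v(\varphi)\le\ip{\varphi}{-\Lhat\varphi}
\end{equation}
for $g\in\dom(\mL)$ and $\varphi\in\dom(\Lhat)$. Thus the map $g\mapsto\Ld g$ and
the seminorm $\E_v^{1/2}$ are continuous in the graph norms of $\mL$ and $\Lhat$,
respectively. In particular, $\Ld^*g=-\Ld g$ on all of $\dom(\mL)$, as $\Ld^*$ is
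closed. If $\Pi_v\varphi\in\dom(\E)$, then \eqref{eq:lift} gives
$\ip{\Ld\Pi_v\varphi}{\Ld g}=-\ip{\varphi}{2\mL g}$. Adding \eqref{eq:C1} and
$\gamma$ times \eqref{eq:C2} therefore yields
\begin{equation}\label{eq:interaction}
  \big|\ip{\Lhat\varphi}{\Ld g}+\ip{\varphi}{2\mL g}\big|\ \le\
  (C_1+\gamma C_2)\norm{2\mL g}\,\E_v(\varphi)^{1/2}
\end{equation}
for such $\varphi$ and for $g$ in a core. By continuity and \eqref{eq:R}, this
holds for all $\varphi\in\dom(\Lhat)$ and $g\in\dom(\mL)$.

Now $t\mapsto f_t$ is continuously differentiable with derivative $\Lhat f_t$. The
equation for $\dot p_k$ is thus the definition of $r_k$. Since $\Pi_v\Lv f_t=0$,
\[
  \dot u_k=\ip{\Ld f_t}{e_k}=-\ip{f_t}{\Ld e_k}=-\alpha_kp_k .
\]

The formula for $\sum u_k^2$ is Parseval's identity for $\Pi_vf_t\in L^2_0(\mu)$.
By \eqref{eq:lift}, the functions $\Ld e_k/\alpha_k$ are orthonormal and
orthogonal to $L^2(\mu)$, so the bound on $\sum p_k^2$ is Bessel's inequality for
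$f_t-\Pi_vf_t$. Finally, fix $t$ and $n$ and take
$g=\sum_{k\le n}\alpha_k^{-2}r_ke_k$, so that $-2\mL g=\sum_{k\le n}r_ke_k$. Then
\eqref{eq:moments} and \eqref{eq:interaction} give
\[
  \sum_{k\le n}r_k^2=\ip{\Lhat f_t}{\Ld g}+\ip{f_t}{2\mL g}
  \ \le\ (C_1+\gamma C_2)\Big(\sum_{k\le n}r_k^2\Big)^{1/2}\E_v(f_t)^{1/2},
\]
and the last bound follows on letting $n\to\infty$.
\end{proof}

\subsection{Proof of the inequality for second-order lifts}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:osc} to each triple $(u_k,p_k,r_k)$, use $\alpha_k^2\ge2m$,
and sum over $k$. By Lemma~\ref{lem:moments},
\[
  \int_0^T\norm{\Pi_vf_t}^2\diff t\ \le\
  \Big(4+\frac{32}{mT^2}\Big)\int_0^T\norm{f_t-\Pi_vf_t}^2\diff t
  +4(C_1+\gamma C_2)^2\int_0^T\E_v(f_t)\diff t .
\]
Adding $\int_0^T\norm{f_t-\Pi_vf_t}^2\diff t$ to both sides and using
\eqref{eq:mv} proves the first assertion. The second follows from it by the
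inequality in \eqref{eq:graph}.
\end{proof}

\subsection{Proof of the oscillator lemma}\label{ssec:oscproof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Let $\ell=\min\{\pi/(2\alpha),T/2\}$. For $t\in[0,T/2]$, the variation of
constants formula for \eqref{eq:osc} reads
\[
  p(t+\ell)=\cos(\alpha\ell)\,p(t)+\sin(\alpha\ell)\,u(t)
  +\int_0^\ell\alpha\cos\big(\alpha(\ell-s)\big)\,r(t+s)\diff s .
\]
As $\alpha\ell\le\pi/2$, the kernel $\alpha\cos(\alpha(\ell-s))$ is non-negative,
and its integral is $\sin(\alpha\ell)$. Solving for $u(t)$ and applying
Minkowski's inequality, we obtain
\[
  \norm{u}_{L^2(0,T/2)}\ \le\
  \frac{1+\cos(\alpha\ell)}{\sin(\alpha\ell)}\,\norm{p}_{L^2(0,T)}
  +\norm{r}_{L^2(0,T)} .
\]
The fraction equals $\cot(\alpha\ell/2)$, which is $1$ if $\ell=\pi/(2\alpha)$ and
at most $4/(\alpha T)$ if $\ell=T/2$. Hence
\[
  \int_0^{T/2}u^2\diff t\ \le\ 2\Big(1+\frac{16}{\alpha^2T^2}\Big)\int_0^Tp^2\diff t
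  +2\int_0^Tr^2\diff t .
\]
The time reversal $t\mapsto(u,-p,r)(T-t)$ also solves \eqref{eq:osc}, so
$\int_{T/2}^Tu^2\diff t$ obeys the same bound. Adding the two proves the lemma.
\end{proof}

\section{Complements on the assumptions}\label{sec:assumptions}

\subsection{Continuous spectrum}

Theorem~\ref{thm:main} remains true, with the same constant, if only the
Poincar\'e inequality is retained from Assumption~\ref{asm:B}. To see this, let
$A=(-2\mL)^{1/2}$ on $L^2_0(\mu)$, fix $\varepsilon>0$, and let $A_\varepsilon$ be
the function of $A$ obtained by rounding up to an integer power of
$1+\varepsilon$. Then $L^2_0(\mu)$ has an orthonormal basis of functions
$e_k\in\dom(\mL)$ with $A_\varepsilon e_k=\alpha_ke_k$ and $\alpha_k\ge\sqrt{2m}$.
Define $u_k$, $p_k$ and $r_k$ by \eqref{eq:moments}. The equations \eqref{eq:osc},
Parseval's identity and \eqref{eq:interaction} hold as before.

The spectrum of $AA_\varepsilon^{-1}$ lies in $[(1+\varepsilon)^{-1},1]$. For a
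finite sum $h=\sum c_ke_k$ and $g=A_\varepsilon^{-2}h$, we therefore have
\[
  \norm{\Ld A_\varepsilon^{-1}h}=\norm{AA_\varepsilon^{-1}h}\le\norm h,\qquad
  \norm{2\mL g}\le\norm h,\qquad
  \norm{h+2\mL g}\le2\varepsilon\norm h .
\]
It follows that
\begin{align*}
  \sum c_kp_k&=\ip{f_t-\Pi_vf_t}{\Ld A_\varepsilon^{-1}h}
    \ \le\ \norm{f_t-\Pi_vf_t}\,\norm h,\\
  \sum c_kr_k&=\ip{\Lhat f_t}{\Ld g}+\ip{f_t}{2\mL g}-\ip{f_t}{h+2\mL g}\\
    &\le\big((C_1+\gamma C_2)\E_v(f_t)^{1/2}+2\varepsilon\norm f\big)\norm h .
\end{align*}
So Lemma~\ref{lem:moments} holds up to an additive error $2\varepsilon\norm f$ in
the bound on $(\sum r_k^2)^{1/2}$. We conclude as in Section~\ref{ssec:proof} and
let $\varepsilon\to0$.

\subsection{The domain condition}

Condition \eqref{eq:R} serves only to obtain \eqref{eq:interaction}, and is
superfluous when that estimate is checked directly on all of $\dom(\Lhat)$. The
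criterion for \eqref{eq:C1} proposed in \cite[Section 3.2]{EGHLM25} is of this
kind. Indeed, if $g\in\dom(\mL)$ and $\Ld g\in\dom(\Ld^*)$, then \eqref{eq:lift}
gives
\[
  \ip{\Ld\varphi}{\Ld g}+\ip{\varphi}{2\mL g}
  =\ip{\varphi-\Pi_v\varphi}{\Ld^*\Ld g+2\mL g}
\]
for every $\varphi\in\dom(\Lhat)$, whatever the regularity of $\Pi_v\varphi$. In
general, however, \eqref{eq:R} cannot be dropped.

\begin{Exa}[A wall that the collapse does not see]\label{ex:wall}
Let $\hat\mu$ be uniform on $[-1,1]\times\{-1,+1\}$. Let $\Ld=v\partial_x$ be the
skew-adjoint generator of motion at unit speed with reflection at $-1$, $0$ and
$1$, and let $\Lv=\Pi_v-I$. Let $\mL=\frac12\partial_x^2$ with Neumann conditions
at $\pm1$ and no condition at $0$.

Then $\Ld g=vg'$ for $g\in\dom(\mL)$, so Assumptions~\ref{asm:A} and \ref{asm:B}
hold. Since $\E_v(f)=\norm{f-\Pi_vf}^2$, Assumption~\ref{asm:C}(ii) holds with
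$m_v=1$, and \eqref{eq:C2} holds with $C_2=(2m)^{-1/2}$. The function $f-\Pi_vf$
has the form $vj(x)$, so $\Ld(f-\Pi_vf)=j'$ is orthogonal to $vg'$, and the
left-hand side of \eqref{eq:C1} vanishes. Thus every hypothesis except
\eqref{eq:R} is satisfied. Yet $f(x,v)=\operatorname{sign}(x)$ has mean zero and
satisfies $\hat P_tf=f$ and $\E_v(f)=0$, so \eqref{eq:intro} fails for every
constant.
\end{Exa}

\end{document}
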